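\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Pin}{P_{\infty}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ge}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{{\bf Repairing algebraic geometry codes with one identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Luo and Xing showed that one-point algebraic geometry codes can be repaired with small bandwidth. Their proof builds dual codewords from residues of differentials and passes them through the trace repair framework of Guruswami and Wootters. We replace this argument by a single identity. Each helper evaluates a subspace polynomial, and the answers add up to a Frobenius power of the lost symbol. The identity follows from interpolation and the additivity of the Frobenius map. No differentials, dual codes, traces or dual bases are needed. We obtain their theorem for arbitrary one-point codes with the same parameters. For the codes of rate $1-\Ge$ on the Garcia-Stichtenoth tower, we obtain bandwidth at most $\frac12(n-1)\log q$ for all $\Ge\ge 2/(\sqrt q-1)$, which is smaller than the bandwidth in their main result.
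\end{abstract}

\section{Introduction}
Suppose that the coordinates of a codeword are kept on different storage nodes and that one node is lost. The exact repair problem \cite{DGWWR10} asks how few bits the surviving nodes must send to restore it. Algebraic geometry (AG) codes are attractive here because their length can grow while the alphabet stays fixed. Jin, Luo and Xing \cite{JLX} proved that these codes admit efficient repair. The purpose of this note is to give a simpler proof.

\subsection{Definition}
Throughout, $\F_q$ has characteristic $p$, logarithms are binary, and $[n]=\{1,\dots,n\}$. A message with $N$ possible values counts as $\log N$ bits.

In the terminology of \cite{JLX}, a linear code $C\subseteq\F_q^n$ is a {\it weak $[n,m,d]$-regenerating code} with secondary parameters $(\log q,M,B)$ if $M=\log|C|$ and each coordinate of a codeword can be recovered in both of the following ways:
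\begin{itemize}
\item[(i)] from any $m$ other coordinates, read in full;
\item[(ii)] from any $d$ other coordinates, called helpers, which send at most $B$ bits in total.
\end{itemize}
The number $B$ is the {\it bandwidth}. The code is {\it strong} if $B/d$ bits from each helper suffice. Since $m$ nodes must be able to hold the file, a minimum storage regenerating (MSR) code with the same $M$ and $m$ stores $M/m$ bits per node.

\subsection{Known results}
Guruswami and Wootters \cite{GW16} described linear repair of Reed-Solomon (RS) codes in terms of traces of dual codewords, and built suitable dual codewords from the trace polynomial. Dau and Milenkovic \cite{DM17} replaced the trace polynomial by an arbitrary subspace polynomial; see also \cite{DXKLM}. Jin, Luo and Xing \cite{JLX} used subspace polynomials to treat all one-point AG codes. Later work, such as \cite{CLM} on norm-trace codes and \cite{KKLK} on erroneous helpers, also relies on the trace framework. We know of no proof of the results of \cite{JLX} that avoids it.

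\subsection{Our result}
We first reprove the general theorem \cite[Theorem 3.3]{JLX}, for every $q$ and with unchanged parameters (Theorem \ref{thm:general}). We then prove the main result of \cite{JLX} in the following sharper form (Corollary \ref{cor:main}).

\begin{quote}
{\bf Main result:} {\it Let $q$ be a square, let $\tau\in(0,1/2)$, and suppose that $\Ge=q^{\tau-1/2}$ is at least $2/(\sqrt q-1)$. For infinitely many $n$ there is a one-point AG code in $\F_q^n$ of dimension $\lceil(1-\Ge)n\rceil$ in which any coordinate can be repaired from the others with bandwidth at most
\[\tfrac12(n-1)\log q<(n-1)(1-\tau)\log q.\]
Each node stores $\log q$ bits, and the corresponding MSR storage $M/m$ is at least
\[\frac{1-\Ge}{1-\Ge+1/(\sqrt q-1)}\,\log q.\]}
\end{quote}

The bandwidth stated in \cite{JLX} is $(n-1)(1-\tau)\log q$. Apart from rounding the dimension, we have corrected two slips in the printed statement. The introduction of \cite{JLX} omits the hypothesis that $q$ is a square, although the result is quoted from Corollary 3.5 of that paper, which assumes it. Also, the storage ratio is printed with $1/\sqrt q$ in place of $1/(\sqrt q-1)$. The term in question is $q^{e/2}/n$ with $n=q^{e/2}(\sqrt q-1)$, as the proof of \cite[Theorem 3.4]{JLX} shows.

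\subsection{Our approach}
For the main result, the whole repair scheme fits in a few lines. Put $q=r^2$ and suppose that $f(P_i)$ is lost. Take a function $h$ that vanishes at $P_i$ but at no helper. With enough helpers, one interpolation formula $u(P_i)=\sum_j\lambda_ju(P_j)$ holds both for $u=f$ and for $u=fh^{r-1}$. Write $a_j=\lambda_jf(P_j)$ and $y_j=h(P_j)$. Then
\begin{equation}\label{eq:special}
\sum_j\left(a_j^r-a_jy_j^{r-1}\right)=f(P_i)^r-(fh^{r-1})(P_i)=f(P_i)^r.
\end{equation}
The map $a\mapsto a^r-ay_j^{r-1}$ is additive with kernel $y_j\F_r$, so it takes only $r$ values. Helper $j$ can therefore send its summand in $\frac12\log q$ bits. The general theorem comes from replacing $\F_r$ by any additive subgroup of $\F_q$.

\subsection{Comparison with earlier proofs}
The proof in \cite{JLX} has four steps. It uses the duality of functional and differential codes, with the Riemann-Roch theorem for differentials, to find a dual codeword with prescribed support. It multiplies this word by a family of check functions indexed by a basis of $\F_q$. It bounds the rank of that family at each helper. Finally, it reassembles the lost symbol from traces by means of a dual basis. Here Lemma \ref{lem:repair} replaces all four steps. The only fact about curves that the lemma uses is that a nonzero function has no more zeros than poles.

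Several ingredients are borrowed. Subspace polynomials were used for repair in \cite{DM17,JLX}, and the choice of $h$ in Theorem \ref{thm:general} is that of \cite{JLX}. Coordinate functions of a curve are used for repair in \cite{CLM}, and split fibres in Garcia-Stichtenoth towers are used for local recovery in \cite{BTV}. Our messages are also of a familiar kind. Each gives a multiple of the stored symbol modulo a subspace, and the message in \eqref{eq:special} is equivalent to a single trace, as in \cite{GW16}. In the trace case a closed formula is already implicit in \cite{GW16}: for a full-length RS code, the repair equations combine to $f(0)=-\sum_{\alpha\ne0}\alpha\Tr(f(\alpha)/\alpha)$. Our contribution is the identity \eqref{eq:repair}, valid for every subspace and every curve, together with its direct proof.

\subsection{Organization}
Section \ref{sec:2} lists the standard facts that we use. Section \ref{sec:3} proves the identity and both theorems. Section \ref{sec:4} specializes the identity to RS codes and Hermitian codes.

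\section{Preliminaries}\label{sec:2}

\subsection{Background on finite fields}
Let $w=p^l\le q$. Fix an $\F_p$-subspace $V\subseteq\F_q$ with $w$ elements, and put
\[\Phi(X,Y)=\prod_{v\in V}(X-vY).\]
The next lemma is the classical fact that subspace polynomials are linearized \cite[Chapter 3]{LN}, written in homogeneous form.

\begin{lem}\label{lem:sub}
There are $c_0,\dots,c_l\in\F_q$ with $c_l=1$ such that
\begin{equation}\label{eq:phi}
\Phi(X,Y)=\sum_{s=0}^lc_s\left(XY^{p^{l-s}-1}\right)^{p^s}.
\end{equation}
For each nonzero $y\in\F_q$, the map $a\mapsto\Phi(a,y)$ takes exactly $q/w$ values on $\F_q$.
\end{lem}
\begin{proof}
Solving $l$ homogeneous linear equations in $l+1$ unknowns gives a nonzero polynomial $L(X)=\sum_{s=0}^lc_sX^{p^s}$ that vanishes on a basis of $V$. By additivity it vanishes on all $p^l$ elements of $V$. After scaling, it therefore equals $\prod_{v\in V}(X-v)$, and $c_l=1$. Now \eqref{eq:phi} is the expansion of $Y^wL(X/Y)$. For $y\ne0$, the map $a\mapsto\Phi(a,y)$ is additive with kernel $yV$.
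\end{proof}

\subsection{Background on algebraic geometry codes}
Let $F$ be a function field of genus $\g$ with full constant field $\F_q$. Let $\Pin,P_1,\dots,P_n$ be distinct rational places, and put $\mP=\{P_1,\dots,P_n\}$. The space $\mL(a\Pin)$ consists of the functions that have order at least $-a$ at $\Pin$ and no pole elsewhere. Its dimension is denoted by $\ell(a\Pin)$. For $m\ge1$, the associated one-point code is
\[C_L((m-1)\Pin,\mP)=\{(f(P_1),\dots,f(P_n)):\ f\in\mL((m-1)\Pin)\}.\]
We need two textbook facts \cite[Chapter I]{St93}.
\begin{itemize}
\item[(F1)] A nonzero function in $\mL(a\Pin)$ has at most $a$ zeros.
\item[(F2)] $\ell(a\Pin)\ge a+1-\g$, with equality if $a\ge2\g-1$. Moreover $\ell(-\Pin)=0$, and $\ell(a\Pin)$ grows by at most one when $a$ grows by one.
\end{itemize}
By (F1), any $m$ coordinates of a codeword of $C_L((m-1)\Pin,\mP)$ determine $f$. So for $m\le n$ this code has dimension $\ell((m-1)\Pin)$ and satisfies condition (i).

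\subsection{Garcia-Stichtenoth tower}\label{subsec:tower}
Let $q=r^2$, and let $F_e=\F_q(x_1,\dots,x_e)$ with $x_{i+1}^r+x_{i+1}=x_i^r/(x_i^{r-1}+1)$. As in \cite{JLX}, we quote the following from \cite{GS96}. The field $F_e$ has genus $\g<r^e$ and degree $r^{e-1}$ over $\F_q(x_1)$. In this extension the pole of $x_1$ is totally ramified, and the zero of $x_1-\alpha$ splits completely for each of the $r^2-r$ elements $\alpha\in\F_q$ with $\alpha^r+\alpha\ne0$.

Let $\Pin$ be the pole of $x_1$ in $F_e$, and let $\mP$ consist of the places above these $\alpha$. Then $n=r^e(r-1)$ and $x_1\in\mL(r^{e-1}\Pin)$. Each value of $x_1$ on $\mP$ is taken exactly $r^{e-1}$ times.

\section{Repairing AG codes}\label{sec:3}
Fix a lost position $i\in[n]$ and a set $S\subseteq[n]\setminus\{i\}$ of $d$ helpers.

\begin{lem}\label{lem:repair}
Let $D\ge1$, let $h\in\mL(D\Pin)$ vanish at $P_i$, and suppose that $m\le d-(w-1)D$. Then there are constants $\lambda_j\in\F_q$ such that, for all $f\in\mL((m-1)\Pin)$,
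\begin{equation}\label{eq:repair}
f(P_i)^w=\sum_{j\in S}\Phi\big(\lambda_jf(P_j),\,h(P_j)\big).
\end{equation}
Hence $f(P_i)$ can be repaired with $\log(q/w)$ bits from each helper at which $h$ is nonzero, and $\log q$ bits from each other helper.
\end{lem}
\begin{proof}
By (F1), evaluation at the $d$ helpers is injective on $\mL((d-1)\Pin)$. So the linear form $u\mapsto u(P_i)$ on this space can be written as $u(P_i)=\sum_{j\in S}\lambda_ju(P_j)$.

For $0\le s\le l$, the function $u_s=fh^{p^{l-s}-1}$ lies in $\mL((d-1)\Pin)$, because $m-1+(w-1)D\le d-1$. We have $u_l=f$, and $u_s(P_i)=0$ for $s<l$. By \eqref{eq:phi} and the additivity of the Frobenius map,
\[\sum_{j\in S}\Phi\big(\lambda_jf(P_j),h(P_j)\big)=\sum_{s=0}^lc_s\Big(\sum_{j\in S}\lambda_ju_s(P_j)\Big)^{p^s}=\sum_{s=0}^lc_s\,u_s(P_i)^{p^s}=f(P_i)^w.\]

Helper $j$ sends the $j$th summand of \eqref{eq:repair}. If $h(P_j)\ne0$, then by Lemma \ref{lem:sub} this summand lies in a set of size $q/w$ that does not depend on $f$. The receiver adds the messages and raises the sum to the power $q/w$, obtaining $f(P_i)^q=f(P_i)$.
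\end{proof}

It remains only to choose $h$. The first choice works on every curve and gives \cite[Theorem 3.3]{JLX}.

\begin{theorem}\label{thm:general}
Let $w=p^l\le q$ and $d<n$, and suppose that $2\g\le m\le d-(w-1)(\g+1)$. Then $C_L((m-1)\Pin,\mP)$ is a weak $[n,m,d]$-regenerating code with secondary parameters $(\log q,\,(m-\g)\log q,\,B)$, where
\[B=d\log q-(d-\g)\log w.\]
\end{theorem}
\begin{proof}
By (F2), the code has dimension $m-\g$, and $\ell((\g+1)\Pin)\ge2$. So some nonzero $h\in\mL((\g+1)\Pin)$ vanishes at $P_i$. By (F1), it vanishes at no more than $\g$ helpers. Lemma \ref{lem:repair} with $D=\g+1$ shows that each of the other helpers, of which there are at least $d-\g$, saves $\log w$ bits.
\end{proof}

In \cite{JLX} the letter $p$ may denote the order of any subfield of $\F_q$. This is covered, since $p^l$ is still a power of the characteristic. The repair statement of \cite[Theorem 3.4]{JLX} follows by taking $F=F_e$ and using $\g<r^e$.

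On the tower, however, the coordinate $x_1$ is a better choice.

\begin{theorem}\label{thm:tower}
Let $q=r^2$, $2/(r-1)\le\Ge<1$ and $e\ge1$. Put $n=r^e(r-1)$ and $k=\lceil(1-\Ge)n\rceil$. For some $m\le k+\g$, the code $C_L((m-1)\Pin,\mP)$ on $F_e$ has dimension $k$ and the following property. For each power $w$ of $p$ with
\begin{equation}\label{eq:w}
w\le r\big((r-1)\Ge-1\big),
\end{equation}
any coordinate can be repaired from $n-r^{e-1}$ others, each of which sends $\log(q/w)$ bits.
\end{theorem}
\begin{proof}
By (F2), there is an $m$ with $1\le m\le k+\g$ and $\ell((m-1)\Pin)=k$. Put $D=r^{e-1}$, and note that \eqref{eq:w} implies $w<q$. Since $k<(1-\Ge)n+1$ and $\g\le r^e-1$,
\[m<(1-\Ge)n+r^e=n-\big((r-1)\Ge-1\big)r^e\le n-wD.\]
In particular $m<n$, so the code has dimension $k$.

Take $h=x_1-x_1(P_i)\in\mL(D\Pin)$, and let the helpers be the $d=n-D$ places of $\mP$ at which $h$ is nonzero. The inequality above gives $m\le d-(w-1)D$, so Lemma \ref{lem:repair} applies.
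\end{proof}

\begin{cor}\label{cor:main}
The codes of Theorem \ref{thm:tower} can be repaired with bandwidth at most $\frac12(n-1)\log q$, and they satisfy
\[\frac Mm\ge\frac{1-\Ge}{1-\Ge+1/(r-1)}\,\log q.\]
In particular, the main result holds.
\end{cor}
\begin{proof}
Since $(r-1)\Ge\ge2$, the value $w=r$ satisfies \eqref{eq:w}, and then $\log(q/w)=\frac12\log q$. Next, $M/m\ge\frac{k}{k+\g}\log q$, where $k\ge(1-\Ge)n$ and $\g<n/(r-1)$. Finally, $1-\tau>\frac12$, and $e$ is arbitrary.
\end{proof}

\begin{rmk}
The corollary needs only $V=\F_r$, that is, the identity \eqref{eq:special}. Larger subspaces give more. Let $w$ be the largest power of $p$ allowed by \eqref{eq:w}. Then $pw>r(r-1)\Ge/2$. The hypothesis $2/(r-1)\le\Ge<1$ forces $r\ge4$, so $q/w<3p/\Ge$. The bandwidth is thus less than
\[(n-1)\left(\log\frac1\Ge+\log(3p)\right).\]
For comparison, the bandwidth in \cite[Corollary 3.5]{JLX} is $(n-1)\left(\log\frac1\Ge+\frac12\log q\right)$.
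\end{rmk}

\begin{rmk}
The repair is $\F_p$-linear and efficient. Given the values of a basis of $\mL((d-1)\Pin)$ on $\mP$, the $\lambda_j$ are found from a linear system with $d$ unknowns and at most $d$ equations. For the tower, such a basis can be computed in polynomial time \cite{Shum01}. The $\lambda_j$ do not depend on the stored codeword. Once they are known, a repair takes $O(d)$ field operations for fixed $q$.
\end{rmk}

\section{Regenerating codes from Reed-Solomon codes and Hermitian codes}\label{sec:4}
If $P_i$ is the only zero of $h$, then all helpers send the same number of bits. This recovers \cite[Theorems 4.1 and 4.5]{JLX}.

\begin{cor}
Let $w=p^l\le q$ and $d<n$, and let $\Pin$ be the pole of $x$. In each of the following cases, $C_L((m-1)\Pin,\mP)$ is a strong $[n,m,d]$-regenerating code with bandwidth $d\log(q/w)$:
\begin{itemize}
\item[{\rm(a)}] $F=\F_q(x)$ and $m\le d-w+1$;
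\item[{\rm(b)}] $q=r^2$, $F=\F_q(x,y)$ with $y^r+y=x^{r+1}$, and $m\le d-(w-1)(r+1)$.
\end{itemize}
\end{cor}
\begin{proof}
In case (a), apply Lemma \ref{lem:repair} with $h=x-x(P_i)$ and $D=1$.

In case (b), the places of $\mP$ are affine points of the curve, and $x,y\in\mL((r+1)\Pin)$. For $P_i=(a,b)$, take the tangent line $h=y-b-a^r(x-a)$ and $D=r+1$. Using $a^{r^2}=a$ and $b^r+b=a^{r+1}$, we find $h^r+h=(x-a)^{r+1}$. A zero of $h$ therefore has $x=a$, and then $y=b$. So $h$ vanishes at no helper, and Lemma \ref{lem:repair} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTV} A. Barg, I. Tamo and S. Vl\u{a}du\c{t}, {\it Locally recoverable codes on algebraic curves}, arXiv:1501.04904, 2015.

\bibitem{CLM} C. Carvalho, H. H. L\'opez and G. L. Matthews, {\it Decreasing norm-trace codes}, arXiv:2209.12096, 2022.

\bibitem{DXKLM} H. Dau, T. X. Dinh, H. M. Kiah, T. L. Tran and O. Milenkovic, {\it Repairing Reed-Solomon codes via subspace polynomials}, arXiv:2007.15253, 2020.

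\bibitem{DM17} H. Dau and O. Milenkovic, {\it Optimal repair schemes for some families of full-length Reed-Solomon codes}, Proc. IEEE ISIT 2017; arXiv:1701.04120.

\bibitem{DGWWR10} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, {\it Network coding for distributed storage systems}, IEEE Trans. Inform. Theory 56 (2010), 4539--4551.

\bibitem{GS96} A. Garcia and H. Stichtenoth, {\it On the asymptotic behaviour of some towers of function fields over finite fields}, J. Number Theory 61 (1996), 248--273.

\bibitem{GW16} V. Guruswami and M. Wootters, {\it Repairing Reed-Solomon codes}, Proc. ACM STOC 2016; arXiv:1509.04764.

\bibitem{JLX} L. Jin, Y. Luo and C. Xing, {\it Efficiently repairing algebraic geometry codes}, arXiv:1710.01874, 2017.

\bibitem{KKLK} W. Kim, S. Kruglik, G. Luo and H. M. Kiah, {\it Robust repair of Reed-Solomon codes}, arXiv:2606.05573, 2026.

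\bibitem{LN} R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Shum01} K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth and V. Deolalikar, {\it A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert-Varshamov bound}, IEEE Trans. Inform. Theory 47 (2001), 2225--2241.

\bibitem{St93} H. Stichtenoth, {\it Algebraic Function Fields and Codes}, Springer, 1993.

\end{thebibliography}

\end{document}
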